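\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{lemlive}{Lemma~\ref{lem:live}}
\newtheorem*{lempaths}{Lemma~\ref{lem:paths}}

\newcommand{\Eb}{\mathbf{E}}
\newcommand{\emm}{\mathrm{e}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}
\newcommand{\Spin}{\textnormal{\textsc{Spin}}}
\let\epsilon=\varepsilon

\title{Fast sampling via random Boolean formulas\\on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
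Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} proved that, throughout the uniqueness regime, the hard-core model on $G(n,d/n)$ can be sampled to accuracy $\epsilon$ in time $n^{1+\theta}\log\frac1\epsilon$, for every $\theta>0$. Their proof, like its later refinement by Efthymiou and Feng, rests on spectral independence and entropy factorisation.

We give a short, self-contained proof that uses no Markov chain. The spin of a vertex is written as the value of a random Boolean formula. We expand the formula to a small depth and recurse only on the inputs that can still affect its value. A first-moment computation shows that this recursion is subcritical.

The argument treats vertices of all degrees alike. It also improves the running time to $n(\log n)^{O(1)}\log\frac1\epsilon$, and gives exact samples in expected time $n(\log n)^{O(1)}$.
\end{abstract}

\section{Introduction}

The hard-core model on a graph $G=(V,E)$ with parameter $\lambda>0$ is the distribution $\mu_{G,\lambda}$ that gives each independent set $I$ probability proportional to $\lambda^{|I|}$. Set $\lambda_c(d)=\frac{d^d}{(d-1)^{d+1}}$ for $d>1$, and $\lambda_c(d)=\infty$ for $0<d\leq1$. On graphs of maximum degree $d+1$ with $\lambda<\lambda_c(d)$, Weitz \cite{Weitz} gave a polynomial-time sampler, and the spectral independence method \cite{ALO,CLV} later brought the time down to $O(n\log n)$.

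The random graph $G(n,d/n)$ has average degree about $d$, but its maximum degree is unbounded. Sinclair, Srivastava, \v{S}tefankovi\v{c} and Yin \cite{SSSY} showed that Weitz's approach nevertheless works in polynomial time for all $\lambda<\lambda_c(d)$. Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite[Theorem~1]{BGGS} then obtained nearly linear time in the same range.

Our contribution is an elementary proof of their theorem, in the stronger form below. Here ``whp'' means with probability $1-o(1)$ as $n\to\infty$, and an \emph{$\epsilon$-sample} from $\mu$ is a random element whose law is within total variation distance $\epsilon$ of $\mu$.

\begin{theorem}\label{thm:main}
Fix $d,\lambda>0$ with $\lambda<\lambda_c(d)$. There are a constant $C$ and an algorithm for which the following holds whp over $G\sim G(n,d/n)$. Given $G$ and any rational $\epsilon\in(0,1/\emm)$, the algorithm returns an $\epsilon$-sample from $\mu_{G,\lambda}$ in time $n(\log n)^C\log\frac1\epsilon$. In particular, for every constant $\theta>0$, the time is at most $n^{1+\theta}\log\frac1\epsilon$ for all large $n$.

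Moreover, whp an exact sample can be drawn in expected time at most $n(\log n)^C$.
\end{theorem}

As in \cite{BGGS}, larger values of $\epsilon$ need no separate treatment, since one can use $\epsilon=1/3$. The graph is given by adjacency lists. An operation on $O(\log n)$-bit words takes unit time, and so does a toss of a coin with bias $\frac{\lambda}{1+\lambda}$, which is the only randomness we use.

The proof in \cite{BGGS} runs Glauber dynamics on the vertices of low degree. It bounds spectral independence using a contraction inequality from \cite{SSSY}, and applies the local-to-global entropy theorem of \cite{CLV} to blocks of linear size. It then passes from blocks to single sites by a percolation argument, which needs estimates on how high-degree vertices cluster. Finally, it implements each update by dynamic programming. We keep only the contraction inequality and a weaker form of their bound on the number of paths, and we prove both here.

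The key to Theorem~\ref{thm:main} is to run Weitz's recursion on random bits instead of on probabilities. This turns the recursion into a random Boolean formula whose value has exactly the right marginal. If the formula is cut at depth $H$, most inputs at that depth are visibly irrelevant. The expected number of the others obeys a linear recursion, and its coefficients are close to the derivatives of Weitz's recursion. Contraction therefore makes this number smaller than $1$ already at $H=O(\log\log n)$, and we can afford to evaluate the remaining inputs recursively.

We treat only the hard-core model. The companion theorems of \cite{BGGS} on the Ising and monomer-dimer models are not considered here.

\subsection{Related work}

Efthymiou and Feng \cite{EF} proved that ordinary Glauber dynamics on $G(n,d/n)$ mixes in $n^{1+O(1/\log\log n)}$ steps when $d>1$ and $\lambda<\lambda_c(d)$. This simplifies the algorithm of \cite{BGGS}, but the analysis uses the random graph lemmas of that paper together with further entropy tools. Short proofs of Bochner type reach beyond uniqueness on random regular graphs \cite{GJM}, and Schiller \cite{Schiller} brings that method to $G(n,d/n)$ through a block decomposition. The method bounds the spectral gap, and the usual passage from the gap to the mixing time loses a factor of order $n$.

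The closest algorithm to ours is the lazy recursive sampler of Anand and Jerrum \cite{AJ}, from which we take the plan of deciding a spin by a subcritical recursion. Their sampler recurses on a whole sphere of the graph, and so needs subexponential growth to exploit spatial mixing in full. On general graphs of maximum degree $d+1$ it is known to take constant expected time for $\lambda<1/d$; see \cite{CCLZ} and Remark~\ref{rem:bounded}.

Several other ingredients are borrowed. Rule~\eqref{eq:rule} below is an unrolled form of the two-coin Bernoulli factory \cite{GLR}. Our three marks are the win, loss and draw labels of games on random trees and lattices \cite{HM,HMM}, and the pruning resembles W\"astlund's restriction to ``reasonable'' moves \cite{Wastlund}. That pivotal inputs are counted by a derivative is the idea of Russo's formula \cite{Russo}. The new step is to combine these on Weitz's tree and to show that the resulting recursion is subcritical up to $\lambda_c$.

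\section{Proof outline for Theorem~\ref{thm:main}}\label{sec:outline}

\paragraph*{Weitz's recursion.}
Order the vertices of $G$, and for $S\subseteq V$ let $Z(S)$ be the sum of $\lambda^{|I|}$ over the independent sets $I\subseteq S$. A \emph{query} is a pair $x=(S,v)$ with $v\in S$. Under $\mu_{G[S],\lambda}$, the vertex $v$ is unoccupied (has spin $0$) with probability $q_x=Z(S\setminus\{v\})/Z(S)$, and occupied (has spin $1$) with probability $p_x=1-q_x$.

Let $v_1<\dots<v_k$ be the neighbours of $v$ in $S$, and let $\Cc(x)$ consist of the $k$ queries $(S\setminus\{v,v_1,\dots,v_{i-1}\},v_i)$. The product of their $q$-values telescopes to $Z(S\setminus\{v,v_1,\dots,v_k\})/Z(S\setminus\{v\})$. Since $Z(S)=Z(S\setminus\{v\})+\lambda Z(S\setminus\{v,v_1,\dots,v_k\})$, we obtain the recursion of \cite{Weitz}:
\begin{equation}\label{eq:weitz}
q_x=\frac{1}{1+\lambda\prod_{y\in\Cc(x)}q_y},\qquad\text{and hence}\qquad p_x=\lambda q_x\prod_{y\in\Cc(x)}q_y.
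\end{equation}

\paragraph*{The random formula.}
Let $K$ be the number of heads before the first tail for a coin that shows heads with probability $\frac{\lambda}{1+\lambda}$. Then $\Eb[K]=\lambda$. Summing a geometric series and differentiating gives, for $t\in[0,1]$,
\begin{equation}\label{eq:pgf}
\Eb\big[(1-t)^K\big]=\frac{1}{1+\lambda t},\qquad \Eb\big[K(1-t)^{K-1}\big]=\frac{\lambda}{(1+\lambda t)^2}.
\end{equation}

The \emph{formula} $\Fc_h(x)$ is a random tree whose root is labelled $x$. For $h=0$ it is a single node. For $h\geq1$, the root draws a fresh copy of $K$ and receives $K$ \emph{groups} of children. Each group contains, for every $y\in\Cc(x)$, the root of an independent copy of $\Fc_{h-1}(y)$. The nodes at depth $h$ are the \emph{inputs}. Given spins for the inputs, the spins of the other nodes are determined by the following rule:
\begin{equation}\label{eq:rule}
\text{a node has spin $1$ if and only if, in at least one of its groups, all nodes have spin $0$.}
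\end{equation}
An empty group satisfies the condition in~\eqref{eq:rule}.

Some spins can be read off without knowing the inputs. Give every input the \emph{mark} $*$, and work upwards. Mark a node $1$ if in one of its groups all nodes are marked $0$. Mark it $0$ if each of its groups contains a node marked $1$. Otherwise mark it $*$.

\begin{definition}
The root of $\Fc_h(x)$ is \emph{live} if it is marked $*$. Any other node is \emph{live} if it is marked $*$, its parent is live, and no node in its group is marked $1$. We write $m_h(x)$ for the expected number of live inputs of $\Fc_h(x)$.
\end{definition}

The algorithm is given in Figure~\ref{fig:alg}. It is correct on every graph, and only its running time depends on the uniqueness condition.

\begin{figure}[ht]
\begin{mdframed}
\noindent\textbf{Parameter:} an integer $H\geq1$ (the depth).

\medskip
\noindent\textbf{Subroutine} $\Spin(x)$
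\begin{enumerate}
\item Generate $\Fc_H(x)$ with fresh coins, and mark its nodes.
\item Give each live input the spin returned by a new call $\Spin(y)$, where $y$ is its label. Give all other inputs spin $0$.
\item Return the spin of the root, computed by rule~\eqref{eq:rule}.
\end{enumerate}

\noindent\textbf{Algorithm} $\Sample(G)$
\begin{enumerate}
\item Set $S=V$ and $I=\emptyset$.
\item While $S\neq\emptyset$, call $\Spin(S,v)$ for the first vertex $v$ of $S$. If the answer is $0$, delete $v$ from $S$. If it is $1$, add $v$ to $I$ and delete $v$ and its neighbours from $S$.
\item Return $I$.
\end{enumerate}
\end{mdframed}
\caption{\label{fig:alg}An exact sampler for $\mu_{G,\lambda}$.}
\end{figure}

\begin{lemma}\label{lem:exact}
For all $G$, $\lambda>0$ and $H\geq1$, $\Sample(G)$ halts almost surely and its output has law $\mu_{G,\lambda}$.
\end{lemma}
\begin{proof}
A node marked $0$ or $1$ has that spin whatever the inputs are. Consider a live node that is not an input. Its groups that contain a mark $1$ play no role in~\eqref{eq:rule}, and in its other groups every node is live or marked $0$. So its spin is determined by the spins of its live children. It follows that the spin of the root does not depend on the inputs that are not live.

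We show by induction on $|S|$ that, for $x=(S,v)$, $\Spin(x)$ halts almost surely and returns $0$ with probability $q_x$. The formula is almost surely finite, and the labels of its inputs have smaller vertex sets. By the previous paragraph, the answer would be unchanged if we called $\Spin$ at \emph{every} input. Then each input labelled $y$ would independently have spin $0$ with probability $q_y$. This property passes up the formula one level at a time: a node labelled $z$ has spin $0$ with probability $\Eb[(1-\prod_{y\in\Cc(z)}q_y)^K]=q_z$, by \eqref{eq:pgf} and~\eqref{eq:weitz}. This completes the induction.

Thus $\Sample(G)$ draws each spin from its conditional distribution given the earlier ones.
\end{proof}

The running time is controlled by the number of short paths. Let $N_h$ be the maximum, over $v\in V$, of the number of simple paths with $h$ edges that start at $v$. Say that $G$ is \emph{$(\alpha,b,H)$-sparse} if $N_h\leq\alpha b^h$ for all $0\leq h\leq H$. The main lemma, proved in Section~\ref{sec:live}, says that the recursion is then subcritical.

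\newcommand{\statelemlive}{Fix $b>1$ and $0<\lambda<\lambda_c(b)$. There is a constant $C_0>0$ such that, for all $\alpha\geq2$ and all integers $H\geq C_0\log\alpha$, every query $x$ in an $(\alpha,b,H)$-sparse graph has $m_H(x)\leq\frac12$.}
\begin{lemma}\label{lem:live}
\statelemlive
\end{lemma}

The other two lemmas use standard moment estimates, and are proved in Sections~\ref{sec:time} and~\ref{sec:random}.

\begin{lemma}\label{lem:time}
Fix $b>1$ and $\lambda,c,c'>0$. There is a constant $C_1$ such that the following holds for all large $n$. Let $1\leq H\leq c'\log\log n$, and let $G$ be a $(c\log n,b,H)$-sparse graph on $n$ vertices in which $m_H(x)\leq\frac12$ for all queries $x$. Then the running time $\tau$ of $\Sample(G)$ satisfies $\Eb[\emm^{\tau/\tau_0}]\leq\emm$, where $\tau_0=n(\log n)^{C_1}$.
\end{lemma}

\newcommand{\statelempaths}{Fix $d>0$ and $b>\max\{d,1\}$. There is a constant $c>0$ such that whp $G\sim G(n,d/n)$ is $(c\log n,b,\lfloor\sqrt{\log n}\rfloor)$-sparse.}
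\begin{lemma}\label{lem:paths}
\statelempaths
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\lambda_c$ is continuous on $(1,\infty)$ and tends to infinity at $1$, so we can fix $b>\max\{d,1\}$ with $\lambda<\lambda_c(b)$. Take $c$ from Lemma~\ref{lem:paths} and $C_0$ from Lemma~\ref{lem:live}. Set $\alpha=c\log n$ and $H=\lceil C_0\log\alpha\rceil=O(\log\log n)$. Whp $G$ is $(\alpha,b,H)$-sparse, and then Lemmas~\ref{lem:live} and~\ref{lem:time} give $\Eb[\emm^{\tau/\tau_0}]\leq\emm$.

By Lemma~\ref{lem:exact} and Jensen's inequality, $\Sample(G)$ returns an exact sample in expected time at most $\tau_0$. For an $\epsilon$-sample, stop it after $2\tau_0\log\frac1\epsilon$ steps, and return the empty set if it has not finished. By Markov's inequality this happens with probability at most $\emm\epsilon^2\leq\epsilon$. The theorem follows with $C=C_1+1$.
\end{proof}

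\section{Subcriticality via path counts}\label{sec:live}

In this section we prove Lemma~\ref{lem:live}. Unfolding \eqref{eq:weitz} from a query $x=(S,v)$ gives a finite deterministic tree $T_x$, in which the children of a query $y$ are the members of $\Cc(y)$. A query that is reached in several ways appears as several nodes. We write $\sum_{x_0,\dots,x_h}$ for a sum over the downward paths of length $h$ in $T_x$ that start at $x_0=x$. Distinct paths trace distinct simple paths from $v$ in $G$, so such a sum has at most $N_h$ terms.

\subsection{Counting live inputs}

Let $\ell_h(x)$ be the probability that the root of $\Fc_h(x)$ is marked $0$, and $u_h(x)$ the probability that it is not marked $1$. Then $\ell_0=0$ and $u_0=1$. For $h\geq1$, the first identity in \eqref{eq:pgf} gives
\begin{equation}\label{eq:lu}
\ell_h(x)=\frac{1}{1+\lambda\prod_{y\in\Cc(x)}u_{h-1}(y)},\qquad u_h(x)=\frac{1}{1+\lambda\prod_{y\in\Cc(x)}\ell_{h-1}(y)}.
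\end{equation}
For $h\geq1$, define
\[\phi_h(x)=\lambda\,u_h(x)\prod_{y\in\Cc(x)}u_{h-1}(y).\]
This is the expression for $p_x$ in \eqref{eq:weitz}, with $u$ in place of $q$. Note that $\phi_h(x)\leq\lambda$.

\begin{lemma}\label{lem:count}
For every query $x$ and every $h\geq0$, we have $m_h(x)\leq\sum_{x_0,\dots,x_h}\prod_{j<h}\phi_{h-j}(x_j)$.
\end{lemma}
\begin{proof}
Let $h\geq1$, condition on the number $K$ of groups at the root, and fix a child $w$ of the root. An input below $w$ is live if and only if
\begin{itemize}
\item it is live in the formula rooted at $w$ (so that $w$ is marked $*$),
\item no other node in the group of $w$ is marked $1$, and
\item none of the other $K-1$ groups has all its nodes marked $0$.
\end{itemize}
These three conditions concern independent parts of the formula. Summing over $w$ and averaging over $K$, we get
\[m_h(x)=\Eb\Big[K\Big(1-\prod_{y\in\Cc(x)}\ell_{h-1}(y)\Big)^{K-1}\Big]\sum_{y\in\Cc(x)}m_{h-1}(y)\prod_{z\in\Cc(x)\setminus\{y\}}u_{h-1}(z).\]
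By \eqref{eq:pgf} and \eqref{eq:lu}, the expectation equals $\lambda u_h(x)^2$. Therefore
\[\frac{m_h(x)}{u_h(x)}=\phi_h(x)\sum_{y\in\Cc(x)}\frac{m_{h-1}(y)}{u_{h-1}(y)}.\]
Iterate this identity, and use $m_0=u_0=1$ and $u_h\leq1$.
\end{proof}

\subsection{Contraction for the hard-core model}

The next inequality, including the choice of exponent, is a form of the contraction estimate of \cite{SSSY}. It reduces to two maximisations in one variable.

\begin{lemma}\label{lem:contract}
Let $D>1$ and $0<\lambda\leq\lambda_c(D)$. Set $\xi=\log\frac{D}{D-1}$ and $r=\frac{1}{(D-1)\xi}>1$. If $q_1,\dots,q_k\in(0,1]$ and $q=1/(1+\lambda\prod_iq_i)$, then
\[\sum_{i=1}^k(1-q)^r(1-q_i)^r\leq D^{1-2r}.\]
\end{lemma}
\begin{proof}
The left side increases with $\lambda$, so assume that $\lambda=\lambda_c(D)=\emm^{D\xi}/(D-1)$. Let $p(t)=\lambda/(\lambda+\emm^t)$, and note that $p(D\xi)=1-\emm^{-\xi}=1/D$. For $t>0$, the functions $f(t)=(1-\emm^{-t})^r/t$ and $g(t)=t\,p(t)^r$ satisfy
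\[\frac{tf'(t)}{f(t)}=\frac{rt}{\emm^t-1}-1,\qquad \frac{tg'(t)}{g(t)}=1-rt\big(1-p(t)\big).\]
Both expressions decrease in $t$. The first vanishes at $\xi$ and the second at $D\xi$. Hence $f\leq f(\xi)=D^{-r}/\xi$ and $g\leq g(D\xi)=\xi D^{1-r}$. Now write $q_i=\emm^{-s_i}$ and $s=\sum_is_i$. Then $1-q=p(s)$ and $(1-q_i)^r\leq f(\xi)s_i$, so the sum is at most $f(\xi)\,s\,p(s)^r\leq f(\xi)g(D\xi)=D^{1-2r}$.
\end{proof}

For the rest of the section, $b$ and $\lambda$ are as in Lemma~\ref{lem:live}, and $G$ is $(\alpha,b,H)$-sparse with $\alpha\geq2$ and $H\geq1$. Fix $D>b$ with $\lambda\leq\lambda_c(D)$, take $r$ from Lemma~\ref{lem:contract}, and set
\[\gamma=1-\tfrac{1}{2r},\qquad \rho=(b/D)^\gamma<1,\qquad \Delta=\alpha b,\qquad A=\alpha\Delta/\rho.\]
All degrees in $G$ are at most $N_1\leq\Delta$.

\begin{lemma}\label{lem:sum}
Let $0\leq h\leq H$. Give the nodes at depth $h$ of $T_x$ arbitrary values $\hat q\in(0,1]$, extend $\hat q$ to the smaller depths by the recursion in \eqref{eq:weitz}, and set $\hat p=1-\hat q$. Then
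\[\sum_{x_0,\dots,x_h}\ \prod_{j<h}\hat p_{x_j}\leq A\rho^h.\]
\end{lemma}
\begin{proof}
The case $h=0$ is trivial, so let $k=h-1\geq0$. Using $\hat p\leq1$, and then Lemma~\ref{lem:contract} once for each level,
\[\sum_{x_0,\dots,x_k}\ \prod_{j\leq k}\hat p_{x_j}^{\,2r}\leq\sum_{x_0,\dots,x_k}\ \prod_{j<k}\big(\hat p_{x_j}\hat p_{x_{j+1}}\big)^r\leq D^{(1-2r)k}.\]
There are at most $N_k$ terms, so H\"older's inequality gives $\sum_{x_0,\dots,x_k}\prod_{j\leq k}\hat p_{x_j}\leq(N_k/D^k)^\gamma\leq\alpha\rho^k$. Each of these paths has at most $\Delta$ extensions to depth $h$.
\end{proof}

\begin{lemma}\label{lem:decay}
For every query $x$ and $1\leq h\leq H$, we have $u_h(x)\leq q_x\exp(\lambda A\rho^{h-1})$.
\end{lemma}
\begin{proof}
By \eqref{eq:weitz} and \eqref{eq:lu}, both $q_x$ and $u_h(x)$ are obtained by running the same recursion up from depth $h-1$ of $T_x$. The starting values are given by $q$ in the first case, and by $u_1$ or $\ell_1$, according to the parity of $h$, in the second. They all lie in $[\frac{1}{1+\lambda},1]$, so their logarithms differ by at most $\log(1+\lambda)\leq\lambda$.

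For a node $z$ with child $y$, the recursion has $\partial\log\hat q_z/\partial\log\hat q_y=-\hat p_z$. By the chain rule, the derivative of $\log\hat q_x$ with respect to the logarithm of the starting value at $x_{h-1}$ is $\pm\prod_{j<h-1}\hat p_{x_j}$. By Lemma~\ref{lem:sum}, the absolute values of these derivatives sum to at most $A\rho^{h-1}$, for any starting values in $(0,1]$. The mean value theorem gives $|\log u_h(x)-\log q_x|\leq\lambda A\rho^{h-1}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:live}}

It remains to replace $\phi$ by $p$ in Lemma~\ref{lem:count}, except in the last few levels.

\begin{lemlive}
\statelemlive
\end{lemlive}
\begin{proof}
Implicit constants depend only on $b$ and $\lambda$. Apply Lemma~\ref{lem:decay} to each of the at most $\Delta+1$ factors $u$ in $\phi_h$. By \eqref{eq:weitz}, for every query $y$ and $2\leq h\leq H$,
\[\phi_h(y)\leq p_y\,\emm^{\delta_h},\qquad\text{where }\delta_h=(\Delta+1)\lambda A\rho^{h-2}.\]
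Let $k$ be the least positive integer with $\sum_{h>k}\delta_h\leq1$. Since $\delta_h=O(\alpha^3\rho^h)$, we have $k=O(\log\alpha)$, and so $H\geq k$ if $C_0$ is large.

Consider the bound of Lemma~\ref{lem:count} on $m_H(x)$. In each term, the first $H-k$ factors have product at most $\emm\prod_{j<H-k}p_{x_j}$, and the last $k$ have product at most $\lambda^k$. Each path of length $H-k$ has at most $N_k\leq\alpha b^k$ extensions to length $H$. Lemma~\ref{lem:sum} with $\hat q=q$ now yields
\[m_H(x)\leq\emm\,\alpha(b\lambda)^k\sum_{x_0,\dots,x_{H-k}}\ \prod_{j<H-k}p_{x_j}\leq\emm\,\alpha(b\lambda)^kA\rho^{H-k}\leq\alpha^{O(1)}\rho^H.\]
This is at most $\frac12$ when $H\geq C_0\log\alpha$ and $C_0$ is large enough.
\end{proof}

\section{Exponential tails for the running time}\label{sec:time}

Subcriticality already bounds the expected number of calls to $\Spin$ by $2n$. This section supplies the tail bound behind the factor $\log\frac1\epsilon$ in Theorem~\ref{thm:main}.

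\subsection{Preliminaries}

We use the following standard estimate for branching processes, here and in Section~\ref{sec:random}.

\begin{fact}\label{fact:mgf}
Let $B\geq1$ and $t_0>0$. Let $Y_0=1,Y_1,\dots,Y_h$ be nonnegative random variables with $\Eb[\emm^{tY_{j+1}}]\leq\Eb[\emm^{BtY_j}]$ for all $j<h$ and $t\in[0,t_0]$. Then
\[\Eb\Big[\exp\Big(t_0\,\frac{Y_0+Y_1+\dots+Y_h}{1+B+\dots+B^h}\Big)\Big]\leq\emm^{t_0}.\]
\end{fact}
\begin{proof}
Induction on $j$ gives $\Eb[\exp(t_0Y_j/B^j)]\leq\emm^{t_0}$. The fraction is a convex combination of the variables $Y_j/B^j$, and the exponential function is convex.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:time}}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Set $\alpha=c\log n$ and $\Delta=\alpha b$, so that all degrees are at most $\Delta$. Consider one call to $\Spin$, on any query. Let $W$ be the number of nodes of its formula and $L\leq W$ the number of live inputs.

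\emph{The cost of one call.} We keep the current set $S$ in one global bit array. A call traverses its formula depth first twice: once to generate and mark it, and once to recurse and evaluate. A move between a node and a child changes at most $\Delta$ entries of the array, and these are restored on the way back. At a node $y$ with $\Cc(y)=\emptyset$ we only toss the coin that decides whether $K\geq1$. So the call costs $O(\Delta W)$, not counting its recursive calls. The loop of $\Sample$ adds an amortised $O(\Delta)$ per call. Hence $\tau=O(\Delta W_{\mathrm{tot}})$, where $W_{\mathrm{tot}}$ is the sum of $W$ over all calls.

\emph{The size of one formula.} Let $Y_j$ be the number of nodes at depth $j$. Since $\Eb[K]=\lambda$, we have $\Eb[Y_j]\leq\lambda^jN_j$, and so
\[1\leq\Eb[W]\leq M:=\alpha\sum_{j\leq H}(b\lambda)^j=(\log n)^{O(1)}.\]
As $K$ is geometric with mean $\lambda$, there is a constant $t_1\in(0,1]$ with $\Eb[\emm^{tK}]\leq\emm^{2\lambda t}$ for $t\in[0,t_1]$. A node with $K$ groups has at most $\Delta K$ children, so Fact~\ref{fact:mgf} applies with $B=1+2\lambda\Delta$ and $t_0=t_1/\Delta$. For large $n$ we have $(1+B+\dots+B^H)/t_0=\emm^{O((\log\log n)^2)}\leq n^{1/3}$, and therefore $\Eb[\emm^{W/n^{1/3}}]\leq\emm$.

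Let $X=L-1+W/(4M)$. Then $\Eb[X]\leq-\frac14$ and $|X|\leq2W$. We use $\emm^z\leq1+z+z^2\emm^{|z|}$, together with $W^2\emm^{2W/n}\leq8n^{2/3}\emm^{W/n^{1/3}}$ for $n\geq8$. For large $n$ these give
\begin{equation}\label{eq:drift}
\Eb[\emm^{X/n}]\leq1-\frac{1}{4n}+\frac{4}{n^2}\,\Eb\big[W^2\emm^{2W/n}\big]\leq1-\frac1{4n}+\frac{32\emm}{n^{4/3}}\leq1.
\end{equation}

\emph{All calls together.} Number the calls $1,\dots,J$ in the order in which they start; $J$ is almost surely finite by Lemma~\ref{lem:exact}. Let $X_i$ be the value of $X$ for call $i$, and set $X_i=0$ for $i>J$. The formulas of the first $i-1$ calls determine whether there is an $i$th call and what its query is. So, by \eqref{eq:drift}, $\exp((X_1+\dots+X_i)/n)$ is a nonnegative supermartingale, and Fatou's lemma gives $\Eb[\exp((X_1+\dots+X_J)/n)]\leq1$.

At most $n$ calls are made directly by $\Sample$, and each of the others comes from one live input. Thus the values of $L$ sum to at least $J-n$, and $X_1+\dots+X_J\geq W_{\mathrm{tot}}/(4M)-n$. We conclude that $\Eb[\exp(W_{\mathrm{tot}}/(4Mn))]\leq\emm$. The lemma follows, since $\tau=O(\Delta W_{\mathrm{tot}})$ and $\Delta M=(\log n)^{O(1)}$.
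\end{proof}

\begin{remark}\label{rem:bounded}
A graph of maximum degree $b+1\geq3$ is $(2,b,H)$-sparse for every $H$. For fixed $b$ and $\lambda<\lambda_c(b)$, Lemma~\ref{lem:live} therefore allows a constant depth $H$. Then $\Spin$ makes at most two calls in expectation, each of constant expected cost. So it samples marginals exactly in constant expected time throughout the uniqueness regime. A sampler of this kind is the hypothesis of the reduction to subquadratic counting in \cite{CCLZ}.
\end{remark}

\section{The random graph property used in the proof}\label{sec:random}

It remains to bound the number of short paths in $G(n,d/n)$. We follow the route of \cite{MS,BGGS}, first bounding the sizes of balls and then the number of cycles in them. The argument is shorter than in \cite{BGGS} because any constant $c$ will do and long paths play no role.

\begin{lempaths}
\statelempaths
\end{lempaths}
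\begin{proof}
Fix a vertex $v$, and let $Y_j$ be the number of vertices at distance $j$ from $v$. Given the first $j$ steps of a breadth-first search from $v$, the variable $Y_{j+1}$ is stochastically dominated by $\mathrm{Bin}(nY_j,d/n)$. Since $b>d$, there is $t_0>0$ with $d(\emm^t-1)\leq bt$ for $t\in[0,t_0]$. For such $t$,
\[\Eb[\emm^{tY_{j+1}}]\leq\Eb[\emm^{d(\emm^t-1)Y_j}]\leq\Eb[\emm^{btY_j}].\]
By Fact~\ref{fact:mgf} and Markov's inequality, for each $h$ we have
\begin{equation}\label{eq:ball}
Y_0+\dots+Y_h\leq\frac{3\log n}{t_0}\cdot\frac{b^{h+1}}{b-1}
\end{equation}
except with probability at most $\emm^{t_0}n^{-3}$. So whp \eqref{eq:ball} holds for all $v$ and all $h<n$.

The expected number of subgraphs with $s$ vertices and $s+1$ edges is at most $n^s(s^2d/n)^{s+1}=(ds^2)^{s+1}/n$. The sum of this over $s\leq3\sqrt{\log n}$ is $o(1)$, so whp there is no such subgraph. Then every connected subgraph on at most $3\sqrt{\log n}$ vertices has at most one cycle, and hence contains at most two simple paths between any two vertices. For $1\leq h\leq\sqrt{\log n}$, three paths of length $h$ with the same endpoints would form a connected subgraph on at most $3h$ vertices, which is impossible. So the number of paths of length $h$ from $v$ is at most $2(Y_0+\dots+Y_h)$. By \eqref{eq:ball}, the lemma holds with $c=6b/(t_0(b-1))$.
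\end{proof}

\end{document}
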